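\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\frakf}{{\mathfrak f}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\ppart}{(\!(t)\!)}
\newcommand{\ppars}{(\!(s)\!)}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
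\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Anomaly cancellation for double loop groups]{Anomaly cancellation for gerbal representations of double loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Zhu realized third cohomology classes by gerbal representations of the group $GL_{\infty,\infty}$. They expected the restriction of their class to a double loop group $G\ppart\ppars$ to be non-zero exactly when $H^6(BG,\Z)\neq0$. We determine the order of this restriction for every connected reductive group $G$ and every representation $V$ used to define it. The order is infinite if the cubic form $\tr_V(X^3)$ is non-zero. Otherwise it is one or two, according to an explicit congruence modulo $4$. The congruence contains the condition familiar from Witten's $SU(2)$ anomaly, and is strictly stronger for some groups which are not simply connected. Thus the expectation is true rationally, and false in both directions integrally. We also correct a sign: the class is defined on a double cover of $GL_{\infty,\infty}$, and it descends to the group itself only after being squared.
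\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Our purpose is to decide when the anomaly of the gerbal representations of Frenkel and Zhu \cite{FZ} disappears on a double loop group.

It helps to recall the answer for ordinary loops. Let $G$ be a connected reductive group over $\C$, with Lie algebra $\g$, and let $V$ be a finite-dimensional representation of $G$. The loop group $G\ppart$ acts on $V\ppart$, and hence projectively on a fermionic Fock space. The resulting central extension is governed by the quadratic form $\tr_V(X^2)$ on $\g$. This form is non-zero unless $V$ is trivial, so no cancellation can occur.

For double loops, put $\bbK=\C\ppart\ppars$. The representation $V$ gives a homomorphism from $G(\bbK)$ to a group $GL_{\infty,\infty}$ of automorphisms of $\bbK$. The main result of \cite{FZ} is that gerbal actions of this group on categories realize a non-trivial third cohomology class with coefficients in $\C^\times$. Whether the class survives on $G(\bbK)$ is left open there. Frenkel and Zhu expect that it does if and only if $H^6(BG,\Z)\ne0$.

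One adjustment is needed before the question can be answered. Two classes appear in \cite{FZ}: a class $[\wh E_3]$ on the universal $\Z$-central extension $\wh{GL}_{\infty,\infty}$, and a class $[E_3]$ on $GL_{\infty,\infty}$ whose pullback is asserted to be $[\wh E_3]$. We will see that a sign obstructs this descent. The class $[\wh E_3]$ descends to the double cover $\wh{GL}_{\infty,\infty}/2\Z$, where it is realized by a gerbal representation, and its square descends to $GL_{\infty,\infty}$. We therefore obtain a class $[E_V]$ on a double cover of $G(\bbK)$. As in \cite{FZ}, these are cohomology classes of abstract groups.

\medskip

Our main result, Theorem \ref{main}, says that $[E_V]$ is trivial if and only if two conditions hold. The first is
\[
\tr_V(X^3)=0\qquad\text{for all }X\in\g.
\]
The second concerns commuting cocharacters $\la,\la'$ of $G$ which are both inverted by an element $j\in G$ with $j^4=1$. If $V^-$ is the $(-1)$-eigenspace of $j^2$, it requires
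\[
\tr_{V^-}(\la\la')\equiv0\pmod 4 .
\]
If the first condition fails, the class has infinite order. If only the second fails, it has order two. If both hold, the double cover splits and $G(\bbK)$ acts genuinely.

It follows that $[E_V]$ has infinite order for some $V$ exactly when $H^6(BG,\Q)\ne0$. Integrally the picture is different from the expected one. The class is non-trivial for the standard representation of $Sp_{2n}$, in particular of $SL_2$, although $H^6(BSp_{2n},\Z)=0$. It is trivial for every representation of $SO_3$, although $H^6(BSO_3,\Z)=\Z/2$.

For simply connected groups our conditions reduce to the ones known from four-dimensional chiral gauge theory: the cubic anomaly and Witten's anomaly \cite{Wi} must both cancel. For other groups there is a further sign. It occurs, for instance, for the representation $\C^2\otimes\C^2\otimes\C^2$ of $SL_2^3/(\Z/2)^2$. The physical analogy plays no role in the proofs.

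\medskip

Several earlier works are close to ours. Gerbal extensions of $GL_{\infty,\infty}$ were studied by Arkhipov and Kremnizer \cite{AK}. Osipov and Zhu \cite{OZ} constructed an extension by graded lines and identified its triple commutator on $\bbK^\times$ with the two-dimensional tame symbol. The infinite order statement above is essentially a consequence of their formula. Kaad, Nest and Wolfson \cite{KNW} constructed an analytic counterpart of the class, which naturally takes values in $\C^\times/\{\pm1\}$, and proved its non-triviality for $GL_1$. The $K$-theoretic description of these extensions is due to Saito \cite{Sai} and to Braunling, Groechenig and Wolfson \cite{BGW}. Finally, Safronov \cite{Saf}, extending work of Brylinski and Deligne \cite{BD}, classified gerbal extensions of $G$ by the sheaf $\calK_3$ in terms of cubic forms when the derived group of $G$ is simply connected. He also suggested a relation with \cite{FZ}. What we add are the obstructions of order two, which cubic forms do not see, and the proof that no other obstruction exists for any connected reductive group.

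\medskip

Here is the plan of the paper. In \S\ref{master} we describe the class through algebraic $K$-theory and introduce the double cover. In \S\ref{obstr} we state the main theorem and evaluate the class on explicit cycles, which shows that our conditions are necessary. We prove that they are sufficient in \S\ref{sc} when the derived group is simply connected, and in \S\ref{general} in general. Examples are collected in \S\ref{examples}. Numbered references to \cite{FZ} are to its arXiv version of October 2008.

\section{The class of $GL_{\infty,\infty}$: A $K$-theoretic description}\label{master}

In this section we replace the cohomology class by a character of a stable homotopy group. This character is additive in the representation and keeps track of the signs.

\subsection{Recollections}

For a ring $R$, let $\gl_\infty(R)$ be the ring of continuous endomorphisms of the right $R$-module $R\ppart$. There is an exact sequence
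\begin{equation}\label{rings}
0\to\gl_\frakf(R)\to\wt{\gl}_\infty(R)\to\gl_\infty(R)\to0 .
\end{equation}
The middle term consists of pairs of continuous endomorphisms of $R[[t]]$ and of $R\ppart$ which agree on an open submodule. The first consists of the endomorphisms of $R[[t]]$ with open kernel. Put $\gl_\infty=\gl_\infty(\C)$ and $\gl_{\infty,\infty}=\gl_\infty(\gl_\infty)$, and write $\Gamma=GL_{\infty,\infty}$ for the group of units of the latter ring.

We use the following facts from \cite[\S4.2]{FZ}. For $R=\gl_\infty$, the sequence \eqref{rings} gives an extension of groups
\begin{equation}\label{groups}
1\to H\to\wt\Gamma\to\Gamma\to1,\qquad H=GL_{\frakf,\infty},
\end{equation}
in which $\wt\Gamma$ is acyclic. The index defines a $\wt\Gamma$-invariant surjection $\deg:H\to\Z$, whose kernel $H^0$ is perfect. The quotient $\wh\Gamma=\wt\Gamma/H^0$ is the central extension $\wh{GL}_{\infty,\infty}$ of $\Gamma$ by $\Z$. In the extension of $H^0$ obtained from \eqref{rings} with $R=\C$, the determinant transgresses to a class $[D_2^0]\in H^2(H^0,\C^\times)$. This class in turn transgresses to
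\[
[\wh E_3]\in H^3(\wh\Gamma,\C^\times),
\]
see \cite[Theorem 5.8]{FZ}.

\subsection{The residue}

We need two known facts about the non-connective $K$-theory spectrum. First, \eqref{rings} induces a fibre sequence whose first term is $K(R)$ and whose middle term is contractible. Hence $K(\gl_\infty(R))\simeq\Sigma K(R)$, naturally in $R$ \cite{Wa,Sai}. Second, the composite $K(R\ppart)\to K(\gl_\infty(R))\simeq\Sigma K(R)$ is, up to sign, the boundary map of the localization sequence \cite{BGW}.

Thus $K(\gl_{\infty,\infty})\simeq\Sigma^2K(\C)$ is simply connected, with $\pi_2=\Z$ and $\pi_3=\C^\times$. The inclusion $\bbK\subset\gl_{\infty,\infty}$ induces the iterated boundary map
\[
\partial=\partial_t\partial_s:K_n(\bbK)\to K_{n-2}(\C),
\]
which is $K_*(\C)$-linear. We choose signs so that $\partial\{t,s\}=1$ and $\partial\{c,t,s\}=c$ for $c\in\C^\times$. This choice may replace $[\wh E_3]$ by its inverse, which affects none of our statements.

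Let $\phi$ and $\psi$ be the endomorphisms of the field $\bbK$ given by $s\mapsto s^2$ and $t\mapsto t^2$, respectively. Let $*$ be the involution of $K$-theory given by duality of vector bundles.

\begin{lem}\label{residue}
The map $\partial:K_3(\bbK)\to\C^\times$ is trivial on the images of $K_3(\C\ppart)$ and $K_3(\C\ppars)$. Moreover,
\[
\partial(x^*)=\partial(x)^{-1},\qquad\partial(\phi x)=\partial(\psi x)=\partial(x)^2 .
\]
\end{lem}

\begin{proof}
The first image is killed by $\partial_s$. The second is sent by $\partial_s$ into the image of $K_2(\C)$, which is killed by $\partial_t$.

By localization and Matsumoto's theorem, $K_3(\bbK)$ is generated by the image of $K_3(\C\ppart[[s]])$ and the symbols $\{a,b,s\}$ with $a,b\in\C\ppart^\times$. This image is stable under $*,\phi,\psi$ and is killed by $\partial$. On the symbols, $*$ inverts all three entries, $\phi$ squares the last entry, and $\psi$ squares the tame symbol of $a$ and $b$.
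\end{proof}

\subsection{The anomaly character}

A homomorphism $\Delta\to\Gamma$ gives a map of spectra $\Sigma^\infty B\Delta\to K(\gl_{\infty,\infty})$. From it we get a class and a character
\[
D\in H^2(\Delta,\Z),\qquad \al:\pi_3^s(B\Delta)\to\C^\times .
\]
Here $D$ is the pullback of the fundamental class, and $\pi_*^s$ denotes reduced stable homotopy. We say that $D$ is \emph{even} if it vanishes in $H^2(\Delta,\Z/2)$. Let $h:\pi_3^s(B\Delta)\to H_3(\Delta)$ be the Hurewicz map. Let $\Fil_p\subset\pi_3^s(B\Delta)$ be the image of $\pi_3^s$ of the $p$-skeleton, so that $\Fil_2=\ker h$.

\begin{lem}\label{AH}
The map $h$ is surjective, and there is a natural surjection $H_2(\Delta,\Z/2)\to\Fil_2/\Fil_1$. The character $\al$ is trivial on $\Fil_1$ and induces $(-1)^D$ on $H_2(\Delta,\Z/2)$. In particular, $\al$ factors through $H_3(\Delta)$ if and only if $D$ is even.
\end{lem}

\begin{proof}
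In the reduced Atiyah--Hirzebruch spectral sequence, the only possible differential leaving total degree three is $H_3(\Delta)\to H_1(\Delta,\Z/2)$. It is reduction modulo $2$ followed by the dual of $Sq^2:H^1\to H^3$, so it vanishes. This gives the first sentence.

Since $K(\gl_{\infty,\infty})$ is simply connected, our map factors through the quotient of $B\Delta$ by its $1$-skeleton. The $2$-skeleton of this quotient is a wedge of spheres, on which the map is given by a cellular cocycle representing $D$. It remains to recall that multiplication by the Hopf element $\eta$ sends $1\in K_0(\C)$ to $-1\in K_1(\C)=\C^\times$.
\end{proof}

When $D$ is even, we regard $\al$ as an element of $\Hom(H_3(\Delta),\C^\times)=H^3(\Delta,\C^\times)$.

\subsection{The double cover}

Put $\Gamma'=\wh\Gamma/2\Z$. It is a central extension of $\Gamma$ by $\Z/2$.

\begin{prop}\label{descent}
(i) Up to sign, the extension $\wh\Gamma\to\Gamma$ has class $D$.

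(ii) The class $[\wh E_3]$ is the pullback of a unique class $[E_3']\in H^3(\Gamma',\C^\times)$. On $\pi_3^s(B\Gamma')$ we have $\al=[E_3']\circ h$.

(iii) The square of $[\wh E_3]$ descends uniquely to $\Gamma$, but $[\wh E_3]$ does not descend to $\Gamma$.
\end{prop}

\begin{proof}
Let $Y=\Omega^\infty K(\gl_{\infty,\infty})$ and let $\wh Y$ be its $2$-connected cover. The fibration of classifying spaces of \eqref{groups} maps to the $K$-theory fibration of \eqref{rings}, which is the path fibration of $Y$. On the fundamental groups of the fibres this map is the index. This proves (i), and identifies $B\wh\Gamma$ with the pullback of the circle bundle $\wh Y\to Y$.

Consequently $BH^0\to B\wt\Gamma\to B\wh\Gamma$ maps to the path fibration of $\wh Y$. In the same way the extension defining $[D_2^0]$ maps to the path fibration of $\Omega\wh Y$, and the determinant is the pullback of the fundamental class of $\Omega^2\wh Y$. Fundamental classes transgress to fundamental classes. Hence $[\wh E_3]$ is the pullback of the fundamental class in $H^3(\wh Y,\C^\times)$. In other words, $\al=[\wh E_3]\circ h$ on $\wh\Gamma$.

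The class $D$ is even on $\Gamma'$. By Lemma \ref{AH}, $\al$ defines a class on $\Gamma'$ and $\al^2$ defines a class on $\Gamma$. They descend $[\wh E_3]$ and its square. Uniqueness follows from the Gysin sequences, because $\Gamma$ and $\Gamma'$ are perfect.

Finally, the commuting elements $t,s\in\Gamma$ define a map $S^1\times S^1\to B\Gamma$ on which $D$ has degree one. Let $M\to B\wh\Gamma$ be the induced map from the total space of the pulled back circle bundle. Since $Y$ is simply connected, $S^1\times S^1\to Y$ factors up to homotopy as a map of degree one to $S^2$ followed by the generator of $\pi_2(Y)$. So $M\to\wh Y$ factors through a map of degree one to the total space $S^3$ of the Hopf bundle. The value of $[\wh E_3]$ on $[M]$ is therefore $\eta\cdot1=-1$. But $[M]$ maps to zero in $H_3(\Gamma)$, because $H_3(S^1\times S^1)=0$.
\end{proof}

\begin{rmk}
Part (iii) shows that Theorem 5.5 of \cite{FZ}, on which the definition of $[E_3]$ rests, cannot hold as stated. The sign can also be seen directly. Let $\sigma_0,\sigma_1\in H$ act on $\C\ppart[[s]]$ by multiplying the coefficient of $s^0$, respectively $s^1$, by $t$. Their lifts to the determinantal central extension of $H$ anticommute. If the conjugation action of $H$ on this extension extended to $\wt\Gamma$, the centralizer of $\sigma_0$ would act on a lift of $\sigma_0$ by a character equal to $-1$ on $\sigma_1$. However, $\sigma_1$ lies in a perfect subgroup of this centralizer, the copy of $\wt\Gamma$ acting on the other coefficients. This is the sign which graded lines account for in \cite{OZ}.
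\end{rmk}

On the double cover, the method of gerbal pairs does realize the class. We use a category with center $\C$, so that nothing is lost when the coefficients are extended from $\C^\times$ to the units of the center.

\begin{prop}\label{category}
There is a gerbal representation of $\Gamma'$, with class $[E_3']$, on a $\C$-linear abelian category $\calC$ whose center is $\C$.
\end{prop}

\begin{proof}
Let $H'=\deg^{-1}(2\Z)$, so that $\Gamma'=\wt\Gamma/H'$. In the spectral sequence of this extension with coefficients in $\C^\times$ we have $E_2^{1,1}=\Hom(\Gamma',\C^\times)=0$. Since $\wt\Gamma$ is acyclic, $[E_3']=d_3(a)$ for some transgressive class $a\in H^2(H',\C^\times)$. Let $\calC$ be the category of modules over the group algebra of $H'$ twisted by $a$. Propositions 5.2 and 5.3 of \cite{FZ} say that for a transgressive class $a$ the quotient group acts gerbally on this category, with class $d_3(a)$.

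The center of $\calC$ is the center of the twisted group algebra, which is supported on finite conjugacy classes. An element of such a class commutes with every divisible subgroup of $H'$, hence with all elementary matrices over $\gl_\infty$. It is then a diagonal matrix with equal entries. As it belongs to $H$, it is the identity.
\end{proof}

\section{Restriction to double loop groups: The obstructions}\label{obstr}

We now state the main theorem and prove that its conditions are necessary. All the cycles that we need lie in normalizers of tori.

\subsection{The main theorem}

Let $G$ be a connected reductive group over $\C$ and $V$ a non-zero finite-dimensional algebraic representation. An isomorphism $V\ppart\simeq\C\ppart$ of topological vector spaces gives a homomorphism $G(\bbK)\to\Gamma$. Let $G(\bbK)'$ be the pullback of the double cover $\Gamma'$, and let
\[
[E_V]\in H^3(G(\bbK)',\C^\times)
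\]
be the pullback of $[E_3']$. By Proposition \ref{category} and \cite[Theorem 2.10]{FZ}, it is trivial exactly when the gerbal action of $G(\bbK)'$ on $\calC$ can be upgraded to a genuine one.

We identify a cocharacter with its differential in $\g$, and consider the following conditions.

\begin{itemize}
\item[(I)] $\tr_V(X^3)=0$ for all $X\in\g$.
\item[(II)] Let $\la,\la'$ be commuting cocharacters of $G$, and let $j\in G$ satisfy $j^4=1$, $\operatorname{Ad}(j)\la=-\la$ and $\operatorname{Ad}(j)\la'=-\la'$. Then $\tr_{V^-}(\la\la')\equiv0\pmod4$, where $V^-$ is the $(-1)$-eigenspace of $j^2$.
\end{itemize}

The trace in (II) is always even, because $j$ exchanges the joint eigenspaces of $(\la,\la')$ in $V^-$ with opposite eigenvalues. Taking $\la=\la'$ to be a coroot, and $j$ the usual lift of the corresponding reflection, we see that (II) implies
\begin{itemize}
\item[(W)] $\tr_V((\beta^\vee)^2)\equiv0\pmod4$ for every coroot $\beta^\vee$.
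\end{itemize}
Indeed, in this case $j^2=\beta^\vee(-1)$, and the even eigenvalues of $\beta^\vee$ do not contribute modulo $4$. Condition (W) says that $V$ has even Dynkin index on each root subgroup $SL_2$.

\begin{thm}\label{main}
(i) If (I) fails, then $[E_V]$ has infinite order.

(ii) If (I) holds and (II) fails, then $[E_V]$ has order two.

(iii) If (I) and (II) hold, then $[E_V]$ is trivial and the double cover $G(\bbK)'\to G(\bbK)$ splits. In particular, $G(\bbK)$ acts genuinely on $\calC$.

If $\pi_1(G)$ has at most one element of order two, then (II) may be replaced by (W) in (ii) and (iii). All these statements remain true for the polynomial double loop group $G(\C[t^{\pm1},s^{\pm1}])$.
\end{thm}

The proof will be completed in \S\ref{end}.

\subsection{Tori}

Let $V$ be any finite-dimensional representation of a group $\Delta$ over $\bbK$. It defines a homomorphism $\Delta\to\Gamma$ as above, and we write $D_V$ and $\al_V$ for its invariants. The choice involved amounts to an isomorphism of right modules $\gl_{\infty,\infty}^{\oplus\dim V}\simeq\gl_{\infty,\infty}$. So the associated map of spectra is the composite
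\[
\Sigma^\infty B\Delta\xrightarrow{\ V\ }K(\bbK)\to K(\gl_{\infty,\infty}).
\]
It follows that $\al_{V_1\oplus V_2}=\al_{V_1}\al_{V_2}$. By Lemma \ref{residue}, $\al_V=1$ if $V$ is defined over $\C\ppart$ or over $\C\ppars$. This applies when $\Delta$ is finite, since $V$ is then defined over $\C$.

Commuting elements $g_1,\dots,g_n\in\Delta$ have a Pontryagin product $[g_1,\dots,g_n]\in\pi_n^s(B\Delta)$, with Hurewicz image $g_1\wedge\dots\wedge g_n$. A character $\mu:\Delta\to\bbK^\times$ sends it to the symbol $\{\mu(g_1),\dots,\mu(g_n)\}\in K_n(\bbK)$. If $V$ is an algebraic representation of a torus $T$, we obtain by summing over the weights
\begin{align}
D_V(\la_1(a_1)\wedge\la_2(a_2))&=\tr_V(\la_1\la_2)\,\partial\{a_1,a_2\},\label{tor2}\\
\al_V[\la_1(a_1),\la_2(a_2),\la_3(a_3)]&=\partial\{a_1,a_2,a_3\}^{\tr_V(\la_1\la_2\la_3)}\label{tor3}
\end{align}
for $\la_i\in X_*(T)$ and $a_i\in\bbK^\times$. Compare \cite{OZ}.

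\begin{lem}\label{torus}
If a representation $V$ of a torus $T$ satisfies (I), then $\tr_V(\la_1\la_2)$ is even for all $\la_1,\la_2\in X_*(T)$, and $\al_V=1$ on $T(\bbK)$.
\end{lem}

\begin{proof}
By polarization, $\tr_V(\la_1\la_2\la_3)=0$. Hence $\tr_V(\la_1\la_2)\equiv\tr_V(\la_1^2\la_2)=0$ modulo $2$.

For an abelian group $A$, the group $H_2(A,\Z/2)$ is generated by $\bigwedge^2A$ and by classes coming from finite subgroups. Likewise $H_3(A)$ is generated by $\bigwedge^3A$ and by classes coming from finite subgroups. Both statements follow from the K\"unneth formula for finitely generated $A$, and in general by passing to the limit. Thus $D_V$ is even by \eqref{tor2}, and then $\al_V=1$ by Lemma \ref{AH} and \eqref{tor3}.
\end{proof}

\subsection{Cycles in the normalizer of a torus}\label{cycles}

Fix $N\ge2$ and put
\[
J=\Z[x]/(1+x+\dots+x^{N-1}),\qquad\Lambda=J\times J,\qquad\Delta_N=\Lambda\rtimes\Z,
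\]
where the generator of $\Z$ acts by $x$. The augmentation $J\to\Z/N$ defines a homomorphism $\Delta_N\to\Z/N\times\Z/N$ which is trivial on the factor $\Z$. Together with the K\"unneth formula, it gives
\[
\kappa_0:H_3(\Delta_N)\to\Tor(\Z/N,\Z/N)\simeq\Z/N .
\]

Suppose that $g\in G$ normalizes a subtorus $S$, and that $\la,\la'\in X_*(S)$ are such that
\begin{equation}\label{data}
g^{2N}=1,\qquad\sum_{k=0}^{N-1}g^k\la=\sum_{k=0}^{N-1}g^k\la'=0 .
\end{equation}
Here $g$ acts on cocharacters by conjugation. We obtain a homomorphism $\Delta_N\to G(\C[t^{\pm1},s^{\pm1}])$, which sends the generator of $\Z$ to $g$, and sends $(x^k,0)$ and $(0,x^k)$ to $(g^k\la)(t)$ and $(g^k\la')(s)$. The element $g^N$ centralizes its image. Let $V^\pm$ be the eigenspaces of $g^N$, and put
\[
\zeta=e^{\pi\sqrt{-1}/N},\qquad b=\sum_{0\le k<l<N}\tr_{V^-}\big((g^k\la)(g^l\la')\big).
\]

\begin{prop}\label{test}
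Assume (I). Then $D_V$ is even on $\Delta_N$. There is a class $z\in H_3(\Delta_N)$ such that $\kappa_0(z)$ is a generator and $\al_V(z)=\zeta^{\pm b}$.
\end{prop}

\begin{proof}
The idea is to compare $V$ with a representation of $\ol\Delta_N=\Lambda\rtimes\Z/N$, for which the relevant cycle comes from a finite subgroup.

Let $C$ be $\Z$ or $\Z/N$. The homology of $\Lambda\rtimes C$ is the direct sum of a part coming from the two subgroups $J\rtimes C$ and a \emph{mixed part}. The latter is the reduced homology of the pointed homotopy orbit space of $C$ acting on $BJ\wedge BJ$. The space $BJ\wedge BJ$ is simply connected, with $H_2=J\otimes J$. So the mixed part of $H_2(\Lambda\rtimes C,\Z/2)$ comes from $\Lambda$, and there is an exact sequence
\begin{equation}\label{mixed}
H_3(\Lambda)^{\rm mix}\to H_3(\Lambda\rtimes C)^{\rm mix}\to H_1(C,J\otimes J)\to0 .
\end{equation}

Let $\chi$ be the character of $\Delta_N$ which is trivial on $\Lambda$ and sends the generator of $\Z$ to $\zeta$. Put $V_0=\chi^{-1}\otimes V^-$. Then $\ol V=V^+\oplus V_0$ is a representation of $\ol\Delta_N$. The characters $\al_V$ and $\al_{\ol V}$ are trivial on $\Lambda$ by Lemma \ref{torus}. They are trivial on each subgroup $J\rtimes C$, where the representations involve only one variable. By Lemma \ref{AH} and the previous paragraph, $D_V$ is even on $\Delta_N$ and $D_{\ol V}$ is even on $\ol\Delta_N$.

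We claim that $\al_{\ol V}=1$. Shifting dimension twice with the sequence $0\to\Z\to\Z[\Z/N]\to J\to0$, we find
\[
H_1(\Z/N,J\otimes J)\simeq\wh H^0(\Z/N,\Z)=\Z/N .
\]
The map $\kappa_0$ is also defined on $H_3(\ol\Delta_N)$. It kills the classes coming from $\Lambda$ and from the two subgroups $J\rtimes\Z/N$, so it factors through this cyclic group. The element $((1,1),x)\in\ol\Delta_N$ has order $N$, and the subgroup it generates maps isomorphically onto the diagonal of $\Z/N\times\Z/N$. Let $\ell$ be a generator of $H_3$ of this subgroup. Then $\kappa_0(\ell)$ is a generator, because the product of a generator of $H^1(\Z/N,\Z/N)$ with its Bockstein generates $H^3(\Z/N,\Z/N)$. It follows that $\kappa_0$ is an isomorphism on $H_1(\Z/N,J\otimes J)$, and that the image of $\ell$ generates this group. As $\ell$ comes from a finite subgroup, $\al_{\ol V}(\ell)=1$. This proves the claim.

Next, consider
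\[
\tau=\sum_{0\le k<l<N}x^k\otimes x^l\in J\otimes J .
\]
It is invariant, since $x\tau-\tau=\sum_{0<k<N}(x^k\otimes1-1\otimes x^k)=0$. So it is an element of $H_1(\Z,J\otimes J)$, and we lift it by \eqref{mixed} to a mixed class $z$. The group $H_1(\Z/N,J\otimes J)$ is the quotient of the invariants by the norms. The invariant functional $x^k\otimes x^l\mapsto\delta_{k,l}-\delta_{k+1,l}$, with indices taken modulo $N$, sends norms into $N\Z$ and sends $\tau$ to $1-N$. Hence $\tau$ generates this quotient, and $\kappa_0(z)$ is a generator.

It remains to compute $\al_V(z)=\al_V(z)/\al_{\ol V}(z)$. This is the value attached to the virtual representation $(\chi-1)\otimes V_0$, whose map of spectra is
\[
(B\Delta_N)_+\to S^1\wedge(B\Delta_N)_+\xrightarrow{\ \{\zeta\}\wedge V_0\ }K(\C)\wedge K(\bbK)\to K(\bbK).
\]
The first arrow is the diagonal followed by the projection of one factor to $B\Z=S^1$. It sends a lift of $z$ to the suspension of a class $y\in\pi_2^s((B\Delta_N)_+)$. The Hurewicz image of $y$ is the cap product of $z$ with a generator of $H^1(\Z,\Z)$, that is, the image of $\pm\tau\in J\otimes J\subset H_2(\Lambda)$. Since $\partial$ is $K_*(\C)$-linear, $\al_V(z)=\zeta^{\pm D_{V_0}(\tau)}$. Finally, $D_{V_0}(\tau)=b$ by \eqref{tor2}.
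\end{proof}

Suppose that the summand in the definition of $b$ is symmetric in $k$ and $l$. Its sum over all pairs $(k,l)$ is zero by \eqref{data}, so $2b=-N\tr_{V^-}(\la\la')$. In this case
\begin{equation}\label{value}
\al_V(z)=(\sqrt{-1})^{\pm\tr_{V^-}(\la\la')}.
\end{equation}
The symmetry always holds for $N=2$, and then \eqref{data} describes exactly the triples $(\la,\la',j)$ of condition (II).

\begin{cor}\label{necessary}
If (I) fails, $[E_V]$ has infinite order. If (I) holds and (II) fails, $[E_V]$ is non-trivial. Both statements hold after restriction to the double cover of $G(\C[t^{\pm1},s^{\pm1}])$.
\end{cor}

\begin{proof}
If (I) fails, there is a cocharacter $\la$ with $\tr_V(\la^3)\ne0$. For $c\in\C^\times$, lift $\la(c),\la(t),\la(s)$ to the double cover. The squares of the lifts commute. By Proposition \ref{descent} and \eqref{tor3}, the value of $[E_V]$ on their Pontryagin product is $c^{8\tr_V(\la^3)}$, and $c$ is arbitrary.

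In the second case, apply Proposition \ref{test} with $N=2$ to a triple violating (II). Since $D_V$ is even on $\Delta_2$, the homomorphism from $\Delta_2$ lifts to the double cover. By \eqref{value}, the value of $[E_V]$ on $z$ is $-1$.
\end{proof}

\section{Vanishing of the class: Simply connected derived groups}\label{sc}

Throughout this section the derived group of $G$ is simply connected, and $T\subset B\subset G$ are a maximal torus and a Borel subgroup. We will prove the following statement.

\begin{prop}\label{scvanish}
If $V$ satisfies (I) and (W), then $\al_V=1$ on $G(\bbK)$.
\end{prop}

The strategy is to use duality to remove the part of $V$ which lies in $K_2$. What is left is an algebraic class with coefficients in $\calK_3$, and such a class is determined by a cubic form.

\subsection{$\calK$-cohomology of $BG$}

We work on the Zariski site of smooth $\C$-schemes. Let $\calK$ be the sheaf of $K$-theory spectra and $\calK_n$ its homotopy sheaves. In this section $BG$ denotes the simplicial classifying scheme, with terms $G^p$. Recall that cup products of characters give an isomorphism $\Sym^nX^*(T)\simeq H^n(BT,\calK_n)$ \cite{EKLV}. The next lemma is contained in the results of \cite{BD,Saf}. We include a short proof.

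\begin{lem}\label{inj}
The restriction map $H^n(BG,\calK_n)\to\Sym^nX^*(T)$ is injective for $n=2,3$. For $n=2$ its cokernel is torsion-free.
\end{lem}

\begin{proof}
Consider the universal $G/B$-bundle over $BG$. Its total space has the same $\calK$-cohomology as $BT$, because $G\to G/B$ is Zariski locally trivial and $\calK$-cohomology is homotopy invariant. By the Bruhat decomposition, its Leray spectral sequence is
\[
E_2^{p,q}=H^p(BG,\calK_{n-q})\otimes CH^q(G/B)\ \Rightarrow\ H^{p+q}(BT,\calK_n).
\]
Taken for all $n$, these spectral sequences form a module over $H^*(BG,\calK_*)$. The image of the characteristic map $\Sym^qX^*(T)\to CH^q(G/B)$ consists of permanent cycles.

For $q=1$ this map is surjective, as the derived group is simply connected. So all differentials vanish on the row $q=1$. For $q=2$ it has finite cokernel, so it becomes surjective after tensoring with the divisible group $\C^\times$. Thus for $n=3$ all differentials vanish on $E_2^{0,2}=\C^\times\otimes CH^2(G/B)$. Hence nothing hits $E^{n,0}$ for $n=2,3$, which proves injectivity.

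For $n=2$ the cokernel has a filtration whose quotients are subgroups of $\Hom(G,\Gm)\otimes CH^1(G/B)$ and of $CH^2(G/B)$. Both groups are torsion-free.
\end{proof}

\begin{lem}\label{bar}
Put $\ol\calK_3=\calK_3/(1+*)\calK_3$. Then $H^3(BG,\calK_3)\to H^3(BG,\ol\calK_3)$ is an isomorphism.
\end{lem}

\begin{proof}
For a field $k$, the group $K_3(k(x))$ is generated by $K_3(k)$ and symbols. This follows by comparing the exact sequences of Quillen \cite{Qu} and Milnor \cite{Mi} for the affine line, since the two theories agree in degree two. The varieties $G^p$ are rational, so $K_3(\C(G^p))$ is generated by $K_3(\C)$ and symbols.

The operator $1+*$ kills symbols, and the stalks of $\calK_3$ on $G^p$ inject into $K_3(\C(G^p))$ \cite{Qu}. So on each $G^p$ the sheaf $(1+*)\calK_3$ is constant, with value $(1+*)K_3(\C)$. As all $G^p$ are irreducible, a constant sheaf has no higher cohomology on $BG$.
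\end{proof}

The field $\bbK$ is the filtered union of its smooth finitely generated $\C$-subalgebras, and so defines a point of our site. The stalks of $BG$, $\calK$ and $\calK_n$ at this point are $BG(\bbK)$, $K(\bbK)$ and $K_n(\bbK)$. A class $\xi\in H^n(BG,\calK_n)$ therefore gives a homomorphism $\xi_\bbK:H_n(G(\bbK))\to K_n(\bbK)$. If $\xi$ restricts to the polynomial $f\in\Sym^nX^*(T)$, then pulling back along a cocharacter $\la$ gives
\begin{equation}\label{eval}
\xi_\bbK(\la(a_1)\wedge\dots\wedge\la(a_n))=\pm\, n!\,f(\la)\,\{a_1,\dots,a_n\}.
\end{equation}

\subsection{Proof of Proposition \ref{scvanish}}

\subsubsection{Adding characters}

We first reduce to the case in which $\det V$ is trivial and the quadratic form $Q(\la)=\frac12\tr_V(\la^2)$ takes even values on $X_*(T)$. By Lemma \ref{torus}, adding to $V$ the pullback of a representation of $\Gm$ which satisfies (I) does not change $\al_V$. It also preserves (I) and (W).

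We have $\tr_V(\la)\equiv\tr_V(\la^3)=0$ modulo $6$. So $\det V=\epsilon^6$ for a character $\epsilon$ of $T$. It is orthogonal to the coroots, and therefore extends to $G$. The representation $\epsilon^2\oplus(\epsilon^{-1})^{\oplus8}$ satisfies (I), and adding it makes $\det V$ trivial.

Now $Q$ takes integer values. By Lemma \ref{torus}, its reduction modulo $2$ is a homomorphism $X_*(T)\to\Z/2$. By (W) this homomorphism kills the coroots. The quotient of $X_*(T)$ by the coroot lattice is free, so it lifts to a character $\chi$ of $G$. Adding $\chi\oplus\chi^{-1}$ replaces $Q(\la)$ by the even number $Q(\la)+\langle\chi,\la\rangle^2$.

\subsubsection{Removing the part in $K_2$}

Let $\calE=\tau_{[2,3]}\calK$ be the Postnikov section with homotopy sheaves $\calK_2$ and $\calK_3$. Let $\ol\calE$ be its pushout along $\calK_3\to\ol\calK_3$. We have a fibre sequence
\begin{equation}\label{fib}
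\Sigma^3\ol\calK_3\to\ol\calE\to\Sigma^2\calK_2 .
\end{equation}
The composite $\calE\xrightarrow{1+*}\calE\to\ol\calE$ is zero on $\pi_3$. Since $\ol\calE$ is $3$-truncated, its restriction to $\Sigma^3\calK_3$ is null. It therefore factors through a map
\[
\sigma:\Sigma^2\calK_2\to\ol\calE .
\]
Duality fixes symbols of length two, so it acts trivially on $\calK_2$. Hence the composite of $\sigma$ with the projection in \eqref{fib} is multiplication by $2$.

Since $\det V$ is trivial, the map $\Sigma^\infty BG\to\calK$ defined by $V$ lifts to $\tau_{\ge2}\calK$. It thus gives a map $v:\Sigma^\infty BG\to\ol\calE$. Let $v_2\in H^2(BG,\calK_2)$ be its projection. This class sends $\la(t)\wedge\la(s)$ to $\tr_V(\la^2)\{t,s\}$, so by \eqref{eval} it restricts to $\pm Q$ on $BT$. The form $Q/2$ has integer values, hence belongs to $\Sym^2X^*(T)$. By Lemma \ref{inj}, $v_2=2q$ for some $q\in H^2(BG,\calK_2)$.

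By \eqref{fib} and Lemma \ref{bar}, the difference $v-\sigma q$ comes from a class $\xi\in H^3(BG,\calK_3)$. We now take stalks at $\bbK$ and apply $\pi_3$. The term $\sigma q$ disappears, because it factors through a spectrum with $\pi_3=0$. By Lemma \ref{residue}, $\partial$ is well defined on $K_3(\bbK)/(1+*)K_3(\bbK)$. We conclude that
\[
\al_V=\partial\circ\xi_\bbK\circ h .
\]

Let $f$ be the cubic polynomial attached to $\xi$. Evaluating both sides on $[\la(c),\la(t),\la(s)]$, we get $1=c^{6f(\la)}$ for all $c\in\C^\times$, by (I), \eqref{tor3} and \eqref{eval}. So $f=0$, and then $\xi=0$ by Lemma \ref{inj}. Therefore $\al_V=1$. \qed

\section{Vanishing of the class: The general case}\label{general}

Now let $G$ be any connected reductive group, and put $\Pi=\pi_1(G)$. We will show that under (I) and (W) the remaining obstruction is carried by $\Tor(\Pi,\Pi)$. We then generate this group by the cycles of \S\ref{cycles}.

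\subsection{Reduction to $\Tor(\Pi,\Pi)$}

Choose a central extension
\[
1\to Z\to G_1\to G\to1,
\]
where $Z$ is a torus and $G_1$ is connected reductive with simply connected derived group. Let $A$ be the torus $G_1/[G_1,G_1]$. The map $X_*(Z)\to X_*(A)$ is injective, with cokernel $\Pi$. By Hilbert's Theorem 90, $G(\bbK)=G_1(\bbK)/Z(\bbK)$. Also $H_1(G_1(\bbK))=A(\bbK)$, because a simply connected Chevalley group over $\bbK$ is perfect.

We have a decomposition
\begin{equation}\label{units}
\bbK^\times=t^\Z\times s^\Z\times\C^\times\times U,
\end{equation}
where $U=(1+t\C[[t]])\times(1+s\C\ppart[[s]])$ is uniquely divisible. Each factor is stable under $\phi$ and $\psi$. Projecting to the first two factors, we obtain a homomorphism
\[
G(\bbK)\to\coker\big(Z(\bbK)\to A(\bbK)\big)=\Pi\otimes\bbK^\times\to\Pi\times\Pi .
\]
It is trivial on $G(\C)$, and it sends $\la(t)\la'(s)$ to the pair of classes of $\la$ and $\la'$. With the K\"unneth formula it gives
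\[
\kappa:H_3(G(\bbK))\to\Tor(\Pi,\Pi).
\]

\begin{prop}\label{reduce}
Assume (I) and (W). Then $D_V$ is even on $G(\bbK)$, and $\al_V$ is trivial on $\ker\kappa$.
\end{prop}

\begin{proof}
By Proposition \ref{scvanish}, $\al_V$ is trivial on all classes coming from $G_1(\bbK)$. Consider the operator $P=(1-\phi)(1-\psi)$. Since $V$ is defined over $\C$, Lemma \ref{residue} gives
\begin{equation}\label{P}
\al_V(Pz)=\al_V(z)^{(1-2)(1-2)}=\al_V(z).
\end{equation}
We will apply this using the fibration
\begin{equation}\label{zfib}
BG_1(\bbK)\to BG(\bbK)\to B^2Z(\bbK).
\end{equation}

Its spectral sequence gives an exact sequence
\[
H_2(G_1(\bbK),\Z/2)\to H_2(G(\bbK),\Z/2)\to X_*(Z)\otimes\bbK^\times/\bbK^{\times2}.
\]
The group $\bbK^\times/\bbK^{\times2}$ is generated by $t$ and $s$, so $P$ kills the last term. By Lemma \ref{AH}, for $z\in\Fil_2$ the class $Pz$ comes from $G_1(\bbK)$ modulo $\Fil_1$. Hence $\al_V(z)=1$ by \eqref{P}, and $D_V$ is even.

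For an abelian group $M$, let $\calB(M)$ be the simplicial abelian group attached to the complex $X_*(Z)\otimes M\to X_*(A)\otimes M$ placed in degrees $2$ and $1$. The homomorphism $G_1\to A$ gives a map from \eqref{zfib} to the fibration
\[
BA(\bbK)\to\calB(\bbK^\times)\to B^2Z(\bbK),
\]
compatible with $\phi$ and $\psi$. The common base is simply connected and has $H_3=0$. So in both fibrations the cokernel of the map from $H_3$ of the fibre to $H_3$ of the total space is $E^\infty_{2,1}$, a subgroup of $E^2_{2,1}/d^2E^2_{4,0}$. The map of fibres is an isomorphism on $H_0$ and $H_1$, so this last group is the same for both. We obtain an injection
\[
\coker\big(H_3(G_1(\bbK))\to H_3(G(\bbK))\big)\hookrightarrow\calQ,
\]
where $\calQ=\coker\big(H_3(A(\bbK))\to H_3(\calB(\bbK^\times))\big)$.

The group $\calQ$ is torsion. Indeed, $\pi_2\calB(\bbK^\times)=\Tor(\Pi,\bbK^\times)$ is torsion, and the abelian group $A(\bbK)$ surjects onto $\pi_1\calB(\bbK^\times)$. The decomposition \eqref{units} gives
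\[
\calB(\bbK^\times)\simeq B\Pi\times B\Pi\times\calB(\C^\times)\times B(\Pi\otimes U)
\]
and a compatible decomposition of $BA(\bbK)$. The reduced homology of a product is the sum of the reduced homologies of the smash products of its factors. So $\calQ$ is a direct sum indexed by the non-empty subsets of $\{t,s,\C^\times,U\}$. We examine the summands.

If the subset contains $U$, the summand is the cokernel of a map of $\Q$-vector spaces. Being torsion, it is zero.

For $\{t,s,\C^\times\}$, the third homology of the smash product is the tensor product of the three groups $H_1$. These come from $BA(\bbK)$, so the summand is zero.

For $\{t,s\}$, the K\"unneth formula identifies the summand with $\Tor(\Pi,\Pi)$, since $X_*(A)$ is free and $X_*(A)\to\Pi$ is surjective on $H_1$ and $H_2$. The map from $H_3(G(\bbK))$ to this summand is $\kappa$.

Each of the remaining summands is fixed pointwise by $\phi$ or by $\psi$, so it is killed by $P$.

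Thus, if $\kappa(z)=0$, then $Pz$ maps to zero in $\calQ$. So $Pz$ comes from $H_3(G_1(\bbK))$, and $\al_V(z)=1$ by \eqref{P}.
\end{proof}

\subsection{Subgroups of type $A$}

To produce enough cycles, we place the torsion of $\Pi$ in a product of special linear groups. A similar device is used in \cite{BFM}. For $L=\prod_iSL_{n_i}$, let $\omega_i$ be the rational cocharacter $\operatorname{diag}(1,0,\dots,0)-\frac1{n_i}$ of the $i$-th factor.

\begin{lem}\label{typeA}
Let $N$ be a prime power. There is a homomorphism $L=\prod_iSL_{n_i}\to G$, with all $n_i$ dividing $N$, with the following property. Every element of $\Pi$ killed by $N$ is represented by a cocharacter of $G$ which is the image of some $\sum_ia_i\omega_i$, with integers $0\le a_i<n_i$.
\end{lem}

\begin{proof}
Let $G^{sc}$ be the simply connected cover of the derived group. The map $\la\mapsto\exp(2\pi\sqrt{-1}\la)$ identifies the torsion of $\Pi$ with the kernel of $G^{sc}\to G$. The element $\exp(2\pi\sqrt{-1}\omega_i)$ generates the center of $SL_{n_i}$. So it suffices to find, for each simply connected almost simple group $G_0$, a homomorphism $L\to G_0$ under which the image of the center of $L$ contains the $N$-torsion of the center of $G_0$. We may assume that this $N$-torsion is non-trivial.

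For $SL_m$, take the block diagonal embedding of $SL_{\gcd(m,N)}$. For the other types, note that a connected semisimple subgroup of maximal rank contains the center. In types $B_n$, $C_n$, $D_{2n}$ and $E_7$ there is such a subgroup with all factors of type $A_1$. In type $E_6$ there is one of type $A_2^3$. In type $D_{2n+1}$ there is one of type $A_3\times A_1^{2n-2}$, which works when $4$ divides $N$. Finally, for $D_{2n+1}$ and $N=2$ take $SL_2=Spin_3\subset Spin_{4n+2}$.
\end{proof}

Let $\gamma,\gamma'\in\Pi$ be killed by $N$, and represent them by $\la=\sum a_i\omega_i$ and $\la'=\sum a_i'\omega_i$ as in the lemma. Let $g_i\in SL_{n_i}$ be a cyclic permutation matrix, with the sign of one entry changed if $n_i$ is even. Let $g\in G$ be the image of $(g_i)$. Then \eqref{data} holds. The element $(g_i^N)$ is central in $L$. Its component is $-1$ if $n_i=N$ is even, and $1$ otherwise.

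In particular $V^-$ is a representation of $L$, and its trace form is a linear combination of the trace forms of the factors. The summand in the definition of $b$ is therefore symmetric in $k$ and $l$, and \eqref{value} applies.

\begin{lem}\label{mod4}
In this situation, $\tr_{V^-}(\la\la')\equiv0\pmod4$ if $N\ne2$. The same holds if $N=2$ and $a_i=a_i'$ for all $i$.
\end{lem}

\begin{proof}
If $N$ is odd, then $V^-=0$. So let $N=2^e$. The representation ring of $L$ is generated by the fundamental representations and is graded by central characters. We may therefore replace $V^-$ by a tensor product
\[
M=\bigotimes_{r=1}^m\bigwedge\nolimits^{k_r}\C^{n_r},\qquad0<k_r<n_r,
\]
whose central character occurs in $V^-$. A factor of $L$ may be used several times, and we index $n,a,a'$ by $r$ accordingly.

Put $y_r=k_r/n_r$, and let $2^{e_r}$ be its denominator. As $n_r$ is a power of two, $\binom{n_r}{k_r}$ has $2$-adic valuation $e_r$. On the $r$-th tensor factor, $\omega_r$ has eigenvalues $1-y_r$ and $-y_r$, in the proportions $y_r$ and $1-y_r$. Hence
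\[
\tr_M(\la\la')=\dim M\cdot\sum_ru_rv_r,\qquad u_r=a_ry_r,\quad v_r=a_r'(1-y_r).
\]
Since $\la$ and $\la'$ have integer eigenvalues on $M$, both $\sum u_r$ and $\sum v_r$ are integers. Since $(g_i^N)$ acts by $-1$, the number of indices $r$ with $e_r=e$ is odd.

Suppose that $e\ge2$. Order the factors so that $e=e_1\ge e_2\ge\cdots$, and put $e_r=0$ for $r>m$. The integrality of the two sums shows that all $u_r$ and $v_r$, including $u_1$ and $v_1$, lie in $2^{-e_2}\Z$. So the valuation of the trace is at least $e_1-e_2+e_3$. If $e_2=e$, then also $e_3=e$, and we are done. If $e_2<e$, this bound is at least two unless $m=2$ and $e_2=e-1$. In that case $u_1\equiv-u_2$ and $v_1\equiv-v_2$ modulo $\Z$, so
\[
u_1v_1+u_2v_2\in2u_2v_2+2^{-e_2}\Z\subset2^{1-2e_2}\Z .
\]
The valuation of the trace is then at least $e_1-e_2+1=2$.

Finally, let $e=1$ and $a_r=a_r'\in\{0,1\}$. Then $m$ is odd, $\sum a_r$ is even, and the trace equals $2^{m-2}\sum a_r$. This is zero for $m=1$ and divisible by $4$ for $m\ge3$.
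\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

Assume (I) and (W). By Proposition \ref{reduce}, $D_V$ is even, so the double cover splits. Moreover, $\al_V$ is a character of $H_3(G(\bbK))$ which is trivial on $\ker\kappa$.

Decomposing $\Pi$ into cyclic groups, we see that $\Tor(\Pi,\Pi)$ is generated by the images of the maps
\[
\Tor(\gamma,\gamma'):\Tor(\Z/N,\Z/N)\to\Tor(\Pi,\Pi).
\]
Here $N$ is a prime power, and $\gamma,\gamma'\in\Pi$ are elements of order $N$, viewed as homomorphisms $\Z/N\to\Pi$. For each such pair choose $\la,\la',g$ as above, taking $a_i=a_i'$ if $\gamma=\gamma'$. The composite $\Delta_N\to G(\bbK)\to\Pi\times\Pi$ is the augmentation followed by $\gamma\times\gamma'$. So Proposition \ref{test} gives a class $z$ such that $\kappa(z)$ generates the image of $\Tor(\gamma,\gamma')$. These classes and $\ker\kappa$ together generate $H_3(G(\bbK))$.

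By \eqref{value} and Lemma \ref{mod4}, $\al_V(z)=1$ except possibly when $N=2$ and $\gamma\ne\gamma'$. This case does not arise if $\Pi$ has at most one element of order two. In general it is covered by (II). Under either assumption $\al_V=1$, and so $[E_V]$ is trivial by Proposition \ref{descent}. This proves (iii), together with its variant for (W).

If $V$ satisfies (I), then $V\oplus V$ satisfies both (I) and (II), because the traces in (II) are always even. Hence $\al_V^2=1$, and the order of $[E_V]$ divides two. Parts (i) and (ii) now follow from Corollary \ref{necessary}. So does the variant of (ii), since a failure of (W) is a failure of (II).

For the polynomial double loop group, the vanishing statements follow by restriction, and the non-vanishing statements are part of Corollary \ref{necessary}. \qed

\section{Examples}\label{examples}

We finish by comparing Theorem \ref{main} with the expectation of \cite{FZ}, and by showing that (II) cannot be replaced by (W) in general.

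\subsection{The class defined on $GL_{\infty,\infty}$ itself}

By Proposition \ref{descent}, the square of $[\wh E_3]$ defines a class on $GL_{\infty,\infty}$. No double cover is needed to restrict it.

\begin{cor}
The restriction of this class to $G(\bbK)$ is trivial if $\tr_V(X^3)$ vanishes identically, and has infinite order otherwise. It is non-trivial for some $V$ if and only if $H^6(BG,\Q)\ne0$.
\end{cor}

\begin{proof}
The restriction is $\al_V^2$, so the first statement follows from \S\ref{end} and \eqref{tor3}. For the second, $H^6(BG,\C)$ is the space of invariant cubic forms on $\g$. By Chevalley's theorem, this space is spanned by the forms $\tr_V(X^3)$.
\end{proof}

This applies to the groups listed in \cite{FZ}, namely $GL_1$, $SL_n$ with $n>2$, and $GSp_{2n}$, with their standard representations.

\subsection{Almost simple groups}

\begin{cor}
Let $G$ be almost simple.

(i) If $G$ has type $A_n$ with $n\ge2$, then $[E_V]$ is trivial if and only if (I) holds.

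(ii) If $G=Sp_{2n}$ with $n\ge1$, then $[E_V]$ has order two when the Dynkin index of $V$ is odd, and is trivial when it is even. Here the standard representation has index one.

(iii) For every other $G$, the class $[E_V]$ is trivial for all $V$.
\end{cor}

\begin{proof}
Outside case (i) there are no invariant cubic forms, so (I) is automatic. Assume (I). For a root $\beta$ and a cocharacter $\la$, Weyl invariance gives
\[
2\tr_V(\beta^\vee\la)=\langle\beta,\la\rangle\tr_V((\beta^\vee)^2).
\]
The left side is divisible by $4$, by Lemma \ref{torus}. So (W) holds automatically at $\beta$ unless $\beta\in2X^*(T)$; compare the interplay of anomalies in \cite{DGL}. The only such roots are the long roots of $Sp_{2n}$. For them, $\frac12\tr_V((\beta^\vee)^2)$ is the Dynkin index. Theorem \ref{main} now gives the result whenever $\pi_1(G)$ is cyclic.

The remaining groups are the adjoint groups of type $D_{2n}$, all of whose representations are orthogonal. An orthogonal representation satisfies (II). Indeed, on each joint eigenspace of $(\la,\la')$ in $V^-$, the form $\langle v,jw\rangle$ is non-degenerate and alternating. So these eigenspaces have even dimension. Opposite eigenspaces contribute equally to the trace, which is therefore divisible by $4$.
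\end{proof}

In particular, the non-vanishing of $H^6(BG,\Z)$ is not necessary for the class to survive, as $Sp_{2n}$ shows. It is not sufficient either, as $SO_3$ shows.

\subsection{A sign which is invisible on the simply connected cover}

\begin{ex}
Let $V=\C^2\otimes\C^2\otimes\C^2$, and let $G$ be the image of $SL_2^3$ in $GL(V)$. Then $\pi_1(G)=(\Z/2)^2$. Condition (I) holds, and $\tr_V((\beta^\vee)^2)=8$ for every coroot, so (W) holds too. The class is therefore trivial for $SL_2^3$. By Proposition \ref{reduce}, the double cover of $G(\bbK)$ splits.

Now take $\la=\omega_1+\omega_2$ and $\la'=\omega_2+\omega_3$, and let $j$ be the image of the element with all three components equal to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $V^-=V$ and
\[
\tr_V(\la\la')=\tr_V(\omega_2^2)=2 .
\]
So (II) fails. We obtain a gerbal representation of $G\ppart\ppars$ itself whose class has order exactly two.
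\end{ex}

\end{document}
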